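\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand*{\QQ}{\mathcal{Q}}
\newcommand*{\ox}{\overline{x}}
\newcommand*{\oy}{\overline{y}}
\newcommand*{\oz}{\overline{z}}
\newcommand*{\ov}{\overline{v}}
\newcommand*{\ow}{\overline{w}}
\newcommand*{\RR}{\mathbb{R}}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Lipschitz caloric capacity of Cantor sets: a short proof]{A short proof of the estimate for the fractional Lipschitz caloric capacity of Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hern\'andez's two-sided estimate for the Lipschitz caloric capacities of corner-like $s$-parabolic Cantor sets, $1/2<s\leq 1$. No $T1$ or $Tb$ theorem is used. The lower bound comes from Banach's fixed point theorem. The upper bound comes from choosing an extremal cube on which a given admissible measure is almost uniform, and it extends to distributions.
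\bigskip

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 42B20 (primary); 28A12 (secondary).
\medskip

\noindent\textbf{Keywords:} Caloric capacity, fractional heat equation, Cantor set, martingales.
\end{abstract}

\maketitle

\section{Introduction}

Removable singularities for Lipschitz solutions of the heat equation in time-varying domains are described by a capacity introduced by Mateu, Prat and Tolsa \cite{MPrT}. Hern\'andez \cite{H1} extended their theory to the operators
\[
\Theta^s:=(-\Delta_x)^s+\partial_t,\qquad 1/2<s\leq 1.
\]
In \cite{H2} he determined, up to constants, the associated positive capacities of a family of Cantor sets. The purpose of this article is to give an elementary proof of that result.

Points of $\RR^n\times\RR$ are written $\ox=(x,t)$. Distances and balls refer to the $s$-parabolic norm $|\ox|_{p_s}:=\max\{|x|,|t|^{\frac1{2s}}\}$, which is homogeneous for the dilations $\delta_R(x,t):=(Rx,R^{2s}t)$. An $s$-parabolic cube of side $\ell$ is a translate of $\delta_\ell Q^0$, where $Q^0:=[0,1]^{n+1}$, and $\|\cdot\|_{\ast,p_s}$ is the BMO norm over such cubes. Let $P_s$ be the fundamental solution of $\Theta^s$, let $P_s^\ast(\ox):=P_s(-\ox)$, and put
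\[
\partial_t^{\frac1{2s}}f(x,t):=\int_\RR\frac{f(x,t+\tau)-f(x,t)}{|\tau|^{1+\frac1{2s}}}\dd\tau .
\]
The capacity $\Gamma_{\Theta^s}$ of a compact set is the supremum of $|\langle\nu,1\rangle|$ over the distributions $\nu$ supported on it that satisfy
\begin{equation}\label{adm}
\|\nabla_xP_s\ast\nu\|_{L^\infty(\RR^{n+1})}\leq1,\qquad \|\partial_t^{\frac1{2s}}P_s\ast\nu\|_{\ast,p_s}\leq1 .
\end{equation}
Allowing only positive measures gives $\Gamma_{\Theta^s,+}$. If these must also satisfy \eqref{adm} with $P_s^\ast$ in place of $P_s$, one obtains $\widetilde\Gamma_{\Theta^s,+}$. Thus $\widetilde\Gamma_{\Theta^s,+}\leq\Gamma_{\Theta^s,+}\leq\Gamma_{\Theta^s}$.

Let $d\geq2$ be the least integer with $d+1<d^{2s}$, and let $0<\lambda_j\leq\tau_0<1/d$ for $j\geq1$. These data determine a Cantor set $E$, described in Section \ref{sec2}. Its $j$-th generation has $N^j$ cubes of side $\ell_j$ and density $\theta_j$, where
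\[
N:=(d+1)d^n,\qquad \ell_j:=\lambda_1\cdots\lambda_j,\qquad \theta_j:=N^{-j}\ell_j^{-(n+1)},\qquad \ell_0=\theta_0=1 .
\]

\begin{thm*}[Hern\'andez \cite{H2}]
There is a constant $C=C(n,s,\tau_0)$ such that
\[
C^{-1}\bigg(\sum_{j=0}^\infty\theta_j^2\bigg)^{-1/2}\leq\widetilde\Gamma_{\Theta^s,+}(E)\leq\Gamma_{\Theta^s,+}(E)\leq C\bigg(\sum_{j=0}^\infty\theta_j^2\bigg)^{-1/2},
\]
the outer terms being $0$ if the series diverges.
\end{thm*}

The corresponding estimate for analytic capacity is due to Mateu, Tolsa and Verdera \cite{MTV}, and for Riesz kernels to Mateu and Tolsa \cite{MT} and Tolsa \cite{T1}. Eiderman and Volberg \cite{EV} found simpler $L^2$ estimates for Riesz kernels, at the price of modifying the Cantor set. The proof in \cite{H2} follows \cite{MT,T1}. Its lower bound combines the non-homogeneous $T1$ theorem of \cite{HyMa} with the $L^2$ description of $\widetilde\Gamma_{\Theta^s,+}$ in \cite{H1}. Its upper bound uses the stopping scales of \cite{T1}, an induction on the generations, the localization of potentials and the local $Tb$ theorem of \cite{AR}.

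We need none of these tools. Three arguments take their place.
\begin{enumerate}
\item Let $M$ be the maximal singular integral on $E$. Doob's inequality bounds its $L^2$ norm, and if $L$ is twice that bound, then $f\mapsto(1-Mf/L)_+$ is a contraction. Up to normalization, its fixed point is the density of an admissible measure. This replaces the usual passage through weak $(1,1)$ estimates and the duality lemma of Davie and {\O}ksendal \cite{DO}.
\item The lower $L^2$ estimate follows by summing a single inequality over all blocks of $h$ consecutive generations. The scales do not have to be classified.
\item Given an admissible measure, we take the cube that maximizes its relative density times $(\sum\theta_r^2)^{1/2}$, the sum running over the remaining generations. On that cube the measure is so close to a uniform one that the triangle inequality does the work of the $Tb$ theorem.
\end{enumerate}
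We do not know of an earlier use of these three arguments, but several of their ingredients are borrowed. Martingale differences on the Cantor set come from \cite{MT,T1}, and the splitting of the kernel by generations appears, for instance, in \cite{EV}. Cancellation in the spatial variables alone is the starting point of \cite{H2}. The inequality summed in (2) is a version of Tolsa's estimate at a corner \cite[\textsection5]{T1}. Stopping when a fixed fraction of $\sum\theta_r^2$ has been used, as we do in (3), goes back to the induction in \cite{MTV}. The comparisons between truncated and full potentials are standard, see \cite{T2}.

Section \ref{sec2} collects the properties of the set and of the kernel. Section \ref{sec3} contains the upper $L^2$ estimate, and Section \ref{sec4} the lower bound of the theorem. Section \ref{sec5} contains the lower $L^2$ estimate, and Section \ref{sec6} the upper bound. A last subsection, which is not needed for the theorem, shows that the upper bound also holds for $\Gamma_{\Theta^s}$.

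\textit{About the notation}: $A\lesssim B$ means $A\leq CB$. The constants $c,C,c_0,C_1,\dots$ are positive and depend only on $n$, $s$ and $\tau_0$. The normalization of $(-\Delta_x)^s$ affects only their values.

\section{Basic definitions and properties}\label{sec2}

Let $\QQ^0:=\{Q^0\}$. Given $Q\in\QQ^j$, choose $d$ equally spaced closed intervals of length $\ell_{j+1}$ in each spatial side of $Q$, and $d+1$ of length $\ell_{j+1}^{2s}$ in its temporal side. In each case the first and last intervals contain the endpoints of the side. The $N$ products of these intervals are the \textit{children} of $Q$, and $\QQ^{j+1}$ is the family of all children of cubes in $\QQ^j$. Set
\[
E_j:=\bigcup_{Q\in\QQ^j}Q,\qquad E:=\bigcap_jE_j,\qquad \sigma_{a,b}:=\bigg(\sum_{a\leq r<b}\theta_r^2\bigg)^{1/2}.
\]
For $\ox\in E_j$, let $Q_j(\ox)$ be the cube of $\QQ^j$ containing $\ox$. Since $d\tau_0<1$ and $(d+1)d^{-2s}<1$, the set $E$ has Lebesgue measure zero, and different children of a cube of $\QQ^j$ are at distance at least $c_0\ell_j$. Since $N\lambda_j^{n+2}\leq(d+1)/d^2\leq3/4$, we also have
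\begin{equation}\label{geom}
\frac{\theta_r}{\theta_j}\,\frac{\ell_j}{\ell_r}=N^{j-r}\Big(\frac{\ell_j}{\ell_r}\Big)^{n+2}\leq\Big(\frac34\Big)^{j-r},\qquad r\leq j .
\end{equation}
Let $\mu$ be the probability measure on $E$ with $\mu(Q)=N^{-j}$ for $Q\in\QQ^j$, and write $\|\cdot\|:=\|\cdot\|_{L^2(\mu)}$. Let $S_jf(\ox)$ be the $\mu$-mean of $f$ on $Q_j(\ox)$. The operators $D_j:=S_{j+1}-S_j$ are mutually orthogonal projections in $L^2(\mu)$, and $I-S_r=\sum_{j\geq r}D_j$.

We turn to the kernel $K:=\nabla_xP_s$. Write the fundamental solution in $m$ spatial dimensions as $\phi_m(|x|,t)$. It vanishes for $t\leq0$, is smooth for $t>0$, and is homogeneous of degree $-m$ for the dilations $\delta_R$. We quote two facts, valid for $t>0$:
\[
0<\phi_m(|x|,t)\leq C(m,s)\,\frac{t}{|\ox|_{p_s}^{m+2s}},\qquad \nabla_x\phi_m(|x|,t)=-2\pi x\,\phi_{m+2}(|x|,t).
\]
For $s<1$ see \cite[Theorem 2.1]{BG} and \cite[Lemma 2.1]{HMPr}. For $s=1$ they are read off from the Gaussian. In particular, $K$ is odd in $x$ and homogeneous of degree $-(n+1)$, and
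\begin{equation}\label{sign}
-\partial_{x_1}P_s\geq0\ \text{ where }x_1\geq0,\qquad -\partial_{x_1}P_s\geq c\ \text{ on }[1/2,1]^{n+1}.
\end{equation}
Euler's identity reads $2st\,\partial_t\phi_m=2\pi|x|^2\phi_{m+2}-m\phi_m$. Hence each $\phi_m$, and with it $P_s$ and $K$, is locally Lipschitz away from the origin in the Euclidean sense. By homogeneity and $2s>1$,
\begin{equation}\label{CZ}
|K(\ox)|\lesssim\frac1{R^{n+1}},\qquad|K(\ox)-K(\oy)|\lesssim\frac{|\ox-\oy|_{p_s}}{R^{n+2}},\qquad\text{if }\ |\ox|_{p_s},|\oy|_{p_s}\geq R .
\end{equation}
A ball of radius $R$ has volume $cR^{n+2s}$, so $K$ is locally integrable and the Lebesgue mean of $|K|$ on $B(0,R)$ equals $CR^{-n-1}$.

We split $K$ by generations. Put $K_r(\ox,\oy):=K(\ox-\oy)$ if $\ox$ and $\oy$ lie in different children of the same cube of $\QQ^r$, and $K_r(\ox,\oy):=0$ otherwise. Then
\begin{equation}\label{osc}
\osc_{Q\times Q'}K_r\lesssim\frac{\ell_j}{\ell_r^{n+2}},\qquad Q,Q'\in\QQ^j,\quad j\geq r,
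\end{equation}
by the first estimate in \eqref{CZ} if $j=r$, and by the second if $j>r$. For a measure $\nu$ and for $f\in L^2(\mu)$ define
\[
T_r\nu(\ox):=\int K_r(\ox,\oy)\dd\nu(\oy),\qquad T_rf:=T_r(f\mu),\qquad T_{a,b}:=\sum_{a\leq r<b}T_r .
\]
If $\nu$ is supported on $E_j$ and $\ox\in E_j$, then $T_{0,j}\nu(\ox)$ is the potential at $\ox$ of the part of $\nu$ outside $Q_j(\ox)$.

\begin{lem}\label{lemT}
We have $S_rT_rS_r=0$. Moreover, for $j\geq r$ and at every point of $E$,
\[
|T_r(I-S_j)f|+|(I-S_j)T_rf|\lesssim\theta_r\frac{\ell_j}{\ell_r}\,S_r|f| .
\]
\end{lem}

\begin{proof}
Let $Q\in\QQ^r$ have center $(x_Q,t_Q)$. The map $(x,t)\mapsto(2x_Q-x,t)$ preserves $\mu|_Q$ and permutes the children of $Q$. Applied to both variables, it changes the sign of $K_r$. So $\int_Q\int_QK_r\dd\mu\dd\mu=0$, which is the first claim.

The kernels of $T_r(I-S_j)$ and $(I-S_j)T_r$ are obtained from $K_r$ by subtracting, in one variable, its means on the cubes of $\QQ^j$. They vanish unless $\oy\in Q_r(\ox)$, and by \eqref{osc} they are bounded by $C\ell_j\ell_r^{-n-2}$. It remains to note that $\mu(Q_r(\ox))=\theta_r\ell_r^{n+1}$.
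\end{proof}

The second condition in \eqref{adm} follows from growth alone. This general fact is \cite[Lemma 4.2]{HMPr}, and we include a proof for completeness.

\begin{lem}\label{lemBMO}
Let $\nu$ be a finite positive measure with $\nu(B(\ox,R))\leq R^{n+1}$ for all balls. Then $\|\partial_t^{\frac1{2s}}P_s\ast\nu\|_{\ast,p_s}\lesssim1$, and the same holds for $P_s^\ast$.
\end{lem}

\begin{proof}
The hypothesis is invariant under reflections, translations and the rescalings $\nu_R(A):=R^{-n-1}\nu(\delta_RA)$. So it suffices to bound the mean oscillation on $Q^0$ for the kernel $P_s$. Put $\beta:=\frac1{2s}<1$. A dyadic partition of unity gives $P_s=\sum_{R\in2^{\mathbb Z}}p_R$, where $p_R:=R^{-n}p\circ\delta_{1/R}$ and $p$ is Lipschitz with compact support. Since $\partial_t^\beta p\in L^1\cap L^\infty$, the series $\sum\partial_t^\beta p_R$ converges in $L^1$ over $R<1$ and uniformly over $R\geq1$. Let $w_R:=\partial_t^\beta p_R\ast\nu$.

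For $R<1$, Fubini's theorem and the growth of $\nu$ give $\|w_R\|_{L^1(Q^0)}\lesssim\|\partial_t^\beta p_R\|_{L^1}\lesssim R^{2s-1}$. For $R\geq1$ we have $w_R=[\partial_t^\beta(p\ast\nu_R)]\circ\delta_{1/R}$, and $p\ast\nu_R$ is bounded and Lipschitz uniformly in $R$. Hence
\[
\osc_{Q^0}w_R\lesssim\int_\RR\frac{\min\{|\tau|,1/R\}}{|\tau|^{1+\beta}}\dd\tau\lesssim R^{\beta-1}.
\]
Both bounds are summable over the respective dyadic values of $R$.
\end{proof}

\section{The upper \texorpdfstring{$L^2$}{L2}-estimate}\label{sec3}

\begin{thm}\label{thmUp}
For $0\leq a\leq b<\infty$ and $f\in L^2(\mu)$,
\[
\Big\|\max_{a\leq m\leq b}|T_{a,m}f|\Big\|\lesssim\sigma_{a,b}\|f\| .
\]
\end{thm}

\begin{proof}
By Lemma \ref{lemT}, $T_r=T_r(I-S_r)+(I-S_r)T_rS_r$. Therefore
\[
T_{a,m}f=\sum_{h\geq0}\bigg(\sum_{a\leq r<m}T_rD_{r+h}f+\sum_{a\leq r<m}D_{r+h}T_rS_rf\bigg).
\]
Since $D_j=(I-S_j)D_j=D_j(I-S_j)$ and $\ell_{r+h}\leq2^{-h}\ell_r$, the same lemma gives
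\[
\|T_rD_{r+h}f\|\lesssim2^{-h}\theta_r\|D_{r+h}f\|,\qquad\|D_{r+h}T_rS_rf\|\lesssim2^{-h}\theta_r\|f\| .
\]
Fix $h$. The maximum over $m$ of the modulus of the first inner sum has norm at most $\sum_{a\leq r<b}\|T_rD_{r+h}f\|\lesssim2^{-h}\sigma_{a,b}\|f\|$, by the Cauchy--Schwarz inequality. The second inner sum is a martingale in $m$, so Doob's inequality and orthogonality give the same bound for it. Now sum over $h$.
\end{proof}

Lemma \ref{lemT} and Theorem \ref{thmUp} use only \eqref{CZ} and the oddness of $K$ in $x$. They therefore hold also for the operators $\widetilde T_r$, $\widetilde T_{a,b}$ built from $\widetilde K(x,t):=\nabla_xP_s^\ast(x,t)=K(x,-t)$.

\section{The lower bound for the capacity}\label{sec4}

\begin{thm}\label{thmLowCap}
If $\sigma:=\sigma_{0,\infty}$ is finite, then $\widetilde\Gamma_{\Theta^s,+}(E)\gtrsim\sigma^{-1}$.
\end{thm}

\begin{proof}
Let $Mf:=\sup_{m\geq0}\big(|T_{0,m}f|+|\widetilde T_{0,m}f|\big)$. By Theorem \ref{thmUp} and monotone convergence, there is $L=C\sigma$ such that $\|Mf\|\leq\frac L2\|f\|$ for all $f$. Since $|Mf-Mg|\leq M(f-g)$ a.e., the map $f\mapsto(1-Mf/L)_+$ is a contraction of $L^2(\mu)$ with constant $1/2$. Let $f$ be its fixed point:
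\[
f=\Big(1-\frac{Mf}L\Big)_+\qquad\mu\text{-a.e.}
\]
Then $0\leq f\leq1$, and the measure $\nu:=f\mu$ has mass at least $1-\|Mf\|/L\geq1/2$. The functions $T_{0,m}f$ and $\widetilde T_{0,m}f$ are continuous on $E$, so
\[
F:=\{\oz\in E:\ Mf(\oz)\leq L\}
\]
is compact. As $f=0$ a.e.\ outside $F$, the measure $\nu$ is supported on $F$. It remains to see that $\nu/(C\sigma)$ is admissible.

Let $\ox\notin F$, let $\oz$ be a point of $F$ closest to $\ox$, and let $m\geq0$ be the least integer with $\ell_m\leq R:=|\ox-\oz|_{p_s}$. The cube $Q_m(\oz)$ contributes at most $CN^{-m}R^{-n-1}\leq C\theta_m$ to $|K\ast\nu(\ox)|$. If $\oy\in F\cap Q_r(\oz)\setminus Q_{r+1}(\oz)$, then $c_0\ell_r\leq|\oz-\oy|_{p_s}\leq2|\ox-\oy|_{p_s}$. Thus \eqref{CZ} gives
\[
|K\ast\nu(\ox)-T_{0,m}f(\oz)|\lesssim\theta_m+\sum_{r<m}\theta_r\frac R{\ell_r}\lesssim\sigma,
\]
because $R<\ell_{m-1}$ when $m\geq1$. Since $|T_{0,m}f(\oz)|\leq L$ and $F$ has Lebesgue measure zero, $\|K\ast\nu\|_{L^\infty(\RR^{n+1})}\lesssim\sigma$. The same argument applies to $\widetilde K$.

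Finally, a ball $B$ of radius $R\in[\ell_{j+1},\ell_j)$ meets a bounded number of cubes of $\QQ^{j+1}$, since these are $c_0\ell_j$-separated. So $\nu(B)\lesssim\theta_{j+1}\ell_{j+1}^{n+1}\leq\sigma R^{n+1}$. For $R\geq1$ this bound holds because $\sigma\geq1$. Lemma \ref{lemBMO} now gives the two BMO conditions.
\end{proof}

\section{The lower \texorpdfstring{$L^2$}{L2}-estimate}\label{sec5}

The error term in the next estimate will be absorbed by the growth of admissible measures.

\begin{thm}\label{thmLow}
For $0\leq a\leq b<\infty$,
\[
\sigma_{a,b}\lesssim\|T_{a,b}1\|+\max_{a\leq r\leq b}\theta_r .
\]
\end{thm}

\begin{proof}
Let $u:=T_{a,b}1$. By Lemma \ref{lemT}, $S_jT_r1=0$ for $r\geq j$. That lemma and \eqref{geom} then give, everywhere on $E$,
\begin{equation}\label{trunc}
|T_{a,j}1-S_ju|=|(I-S_j)T_{a,j}1|\lesssim\sum_{r<j}\theta_r\frac{\ell_j}{\ell_r}\lesssim\theta_j,\qquad a\leq j\leq b .
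\end{equation}

Let $h\geq1$ be an integer to be chosen, and let $a\leq j<b-h$. Given $Q\in\QQ^j$, let $\oz\in E$ be the vertex of $Q$ at which all coordinates are largest. It is also the corresponding vertex of $Q_r(\oz)$ for each $r\geq j$. By \eqref{sign}, $-\partial_{x_1}P_s(\oz-\oy)$ is nonnegative for $\oy\in Q_r(\oz)$, and it is at least $c\ell_r^{-n-1}$ on the child of $Q_r(\oz)$ opposite to $\oz$. So the first component of $-T_r1(\oz)$ is at least $c\theta_r/N$. Together with \eqref{trunc}, this gives
\[
\theta_j+\dots+\theta_{j+h-1}\lesssim|T_{j,j+h}1(\oz)|\lesssim|(S_{j+h}u-S_ju)(\oz)|+\theta_j+\theta_{j+h}.
\]
The function $S_{j+h}u-S_ju$ is constant on $Q_{j+h}(\oz)$. As $Q$ ranges over $\QQ^j$, these corner cubes have total measure $N^{-h}$. Hence, with a constant independent of $h$,
\[
\sum_{r=j}^{j+h-1}\theta_r^2\lesssim N^h\sum_{r=j}^{j+h-1}\|D_ru\|^2+\theta_j^2+\theta_{j+h}^2 .
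\]
Sum over $a\leq j<b-h$. Each $r\in[a,b)$ belongs to at most $h$ of the blocks $[j,j+h)$, and all but at most $2h$ of these indices belong to exactly $h$. Therefore
\[
h\Big(\sigma_{a,b}^2-2h\max_{a\leq r\leq b}\theta_r^2\Big)\leq C_1\big(hN^h\|u\|^2+\sigma_{a,b}^2\big).
\]
Taking $h:=\lceil2C_1\rceil$, we absorb the last term into the left side.
\end{proof}

\section{The upper bound for the capacity}\label{sec6}

Fix $k\geq0$ and a finite positive measure $\nu$ supported on $E_k$ with $\|K\ast\nu\|_{L^\infty(\RR^{n+1})}\leq1$. Its densities
\[
\rho_j:=\sum_{Q\in\QQ^j}\frac{\nu(Q)}{\mu(Q)}\chi_Q,\qquad0\leq j\leq k,
\]
satisfy $S_a\rho_b=\rho_a$ for $a\leq b$, and $\rho_0=\langle\nu,1\rangle$ on $E$.

\begin{lem}\label{lemRho}
For $0\leq a\leq b\leq k$ we have $\theta_b|\rho_b|\lesssim1$ and $|T_{a,b}\rho_b|\lesssim1$ on $E$.
\end{lem}

\begin{proof}
Let $\overline\Theta:=(-\Delta_x)^s-\partial_t$. If $\psi\in C_c^\infty(\RR^{n+1})$, then $\overline\Theta\psi\in L^1\cap L^\infty$ and $\psi=P_s^\ast\ast\overline\Theta\psi$. By Fubini's theorem,
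\begin{equation}\label{test}
|\langle\nu,\partial_{x_1}\psi\rangle|=\bigg|\int(\partial_{x_1}P_s\ast\nu)\,\overline\Theta\psi\dd\ox\bigg|\leq\|\overline\Theta\psi\|_{L^1(\RR^{n+1})}.
\end{equation}
Fix an open box $U\supset Q^0$ inside the $c_0/3$-neighborhood of $Q^0$, and $\zeta\in C_c^\infty(U)$ equal to $1$ near $Q^0$. For $Q\in\QQ^j$, $j\leq k$, let $A_Q$ be the dilation $\delta_{\ell_j}$ followed by the translation for which $A_Q(Q^0)=Q$. Take $\psi:=\ell_j\,(x_1\zeta)\circ A_Q^{-1}$. Then $\partial_{x_1}\psi=\chi_Q$ on $E_k$, and $\|\overline\Theta\psi\|_{L^1}=C\ell_j^{n+1}$ by scaling. So $\nu(Q)\lesssim\ell_j^{n+1}$, which is the first claim.

Lebesgue-a.e.\ on $Q$ we have $T_{0,j}\nu=K\ast\nu-K\ast(\nu|_Q)$. Hence the Lebesgue mean of $|T_{0,j}\nu|$ on $Q$ is at most $1+C\nu(Q)\ell_j^{-n-1}\lesssim1$. By \eqref{osc} and the first claim, the oscillation of $T_{0,j}\nu$ on $Q$ is at most $C\sum_{r<j}\ell_j/\ell_r\lesssim1$. Thus $|T_{0,j}\nu|\lesssim1$ on $E_j$, and so $|T_{a,b}\nu|\lesssim1$ on $E$. Finally, $\nu$ and $\rho_b\mu$ give the same mass to each cube of $\QQ^b$. Using \eqref{osc} and the first claim again,
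\[
|T_{a,b}\nu-T_{a,b}\rho_b|\lesssim\sum_{r<b}\frac{\ell_b}{\ell_r}\lesssim1 .\qedhere
\]
\end{proof}

\begin{thm}\label{thmUpCap}
We have $|\langle\nu,1\rangle|\,\sigma_{0,k+1}\lesssim1$.
\end{thm}

\begin{proof}
Put $\omega_j:=\sigma_{j,k+1}$, so that $\omega_{k+1}=0$. Choose $a\in\{0,\dots,k\}$ and $Q\in\QQ^a$ that maximize $\omega_a|\nu(Q)|/\mu(Q)$, and let $\rho:=\nu(Q)/\mu(Q)$. Then
\begin{equation}\label{ext}
|\rho_j|\,\omega_j\leq|\rho|\,\omega_a,\qquad0\leq j\leq k .
\end{equation}
By the case $j=0$, it suffices to prove $|\rho|\,\omega_a\lesssim1$. Since $\rho$ is the mean of $\rho_r$ on $Q$ for $r\geq a$, Lemma \ref{lemRho} gives
\begin{equation}\label{single}
|\rho|\,\theta_r\lesssim1,\qquad a\leq r\leq k .
\end{equation}

Let $\varepsilon>0$, and let $b$ be the largest integer in $[a,k]$ with $\omega_a^2\leq(1+\varepsilon^2)\omega_b^2$. By \eqref{ext}, $|\rho_b|^2\leq(1+\varepsilon^2)|\rho|^2$. As $\rho_b$ has mean $\rho$ on $Q$, the function $g:=(\rho_b-\rho)\chi_Q$ satisfies
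\[
\|g\|^2=\int_Q|\rho_b|^2\dd\mu-|\rho|^2\mu(Q)\leq\varepsilon^2|\rho|^2\mu(Q).
\]
On $Q$ we have $\rho\,T_{a,b}1=T_{a,b}\rho_b-T_{a,b}g$, because $T_{a,b}$ acts separately on each cube of $\QQ^a$. The restrictions of $\mu$ to these cubes are translates of one another, so $\|\chi_QT_{a,b}1\|=\mu(Q)^{1/2}\|T_{a,b}1\|$. Lemma \ref{lemRho} and Theorem \ref{thmUp} therefore give
\[
|\rho|\,\|T_{a,b}1\|\lesssim1+\varepsilon|\rho|\,\sigma_{a,b}.
\]
By Theorem \ref{thmLow} and \eqref{single}, it follows that
\[
|\rho|\,\sigma_{a,b}\leq C_2\big(1+\varepsilon|\rho|\,\sigma_{a,b}\big),
\]
with $C_2$ independent of $\varepsilon$. Take $\varepsilon:=1/(2C_2)$, so that $|\rho|\,\sigma_{a,b}\leq2C_2$. The choice of $b$ ensures $(1+\varepsilon^2)\omega_{b+1}^2<\omega_a^2$. Using \eqref{single} once more, we conclude that
\[
\frac{\varepsilon^2}{1+\varepsilon^2}|\rho|^2\omega_a^2\leq|\rho|^2(\omega_a^2-\omega_{b+1}^2)=|\rho|^2(\sigma_{a,b}^2+\theta_b^2)\lesssim1 .\qedhere
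\]
\end{proof}

\begin{proof}[Proof of the main theorem]
The first inequality is Theorem \ref{thmLowCap} when the series converges, and is trivial otherwise. The second holds by definition. By Theorem \ref{thmUpCap}, $\Gamma_{\Theta^s,+}(E)\leq\Gamma_{\Theta^s,+}(E_k)\lesssim\sigma_{0,k+1}^{-1}$ for every $k$. Letting $k\to\infty$ gives the third.
\end{proof}

\begin{rem}\label{remFinite}
The matching bound $\widetilde\Gamma_{\Theta^s,+}(E_k)\gtrsim\sigma_{0,k+1}^{-1}$ for a finite generation also follows. Fix $\tau_1=\tau_1(n,s)$ with $N^{-1/(n+1)}<\tau_1<1/d$, and replace $\lambda_j$ by $\tau_1$ for $j>k$. The new Cantor set lies in $E_k$, and its densities decrease geometrically after generation $k$. Now apply Theorem \ref{thmLowCap} to it.
\end{rem}

\subsection{The upper bound for distributions}
The proof of Theorem \ref{thmUpCap} uses the positivity of $\nu$ only through Lemma \ref{lemRho}. This allows us to go beyond the main theorem.

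\begin{thm}\label{thmDist}
For every $k$ we have $\Gamma_{\Theta^s}(E_k)\lesssim\sigma_{0,k+1}^{-1}$. Consequently,
\[
C^{-1}\bigg(\sum_{j=0}^\infty\theta_j^2\bigg)^{-1/2}\leq\Gamma_{\Theta^s}(E)\leq C\bigg(\sum_{j=0}^\infty\theta_j^2\bigg)^{-1/2}.
\]
\end{thm}

\begin{proof}
Let $\nu$ be a distribution supported on $E_k$ with $\|K\ast\nu\|_{L^\infty(\RR^{n+1})}\leq1$. For $Q\in\QQ^j$, $j\leq k$, put $\zeta_Q:=\zeta\circ A_Q^{-1}$ and $\nu(Q):=\langle\nu,\zeta_Q\rangle$. These numbers are additive over children, so the functions $\rho_j$ still satisfy $S_a\rho_b=\rho_a$. It suffices to prove Lemma \ref{lemRho} for them.

Inequality \eqref{test} remains true, as one sees by mollifying $\nu$. Given a smooth function $\varphi$, apply it to $\psi:=\ell_j(\zeta G)\circ A_Q^{-1}$, where $G$ is the primitive of $\varphi\circ A_Q$ in $x_1$ that vanishes at $x_1=0$. We have $\partial_{x_1}\psi=\zeta_Q\varphi$ near $E_k$, and $\|\overline\Theta(\zeta G)\|_{L^1}\lesssim\|\zeta G\|_{C^2}$. Therefore
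\begin{equation}\label{growthD}
|\langle\nu,\zeta_Q\varphi\rangle|\lesssim\ell_j^{n+1}\|\varphi\circ A_Q\|_{C^2(U)}.
\end{equation}
The case $\varphi=1$ gives $\theta_j|\rho_j|\lesssim1$.

Fix a smooth probability density $\eta$ supported in $Q^0$. Let $\ox\in E$, $Q:=Q_j(\ox)$ and
\[
\varphi(\oy):=\int K(A_Q\ow-\oy)\,\eta(\ow)\dd\ow .
\]
Then $\langle\nu,\varphi\rangle$ is an average of $K\ast\nu$, so its modulus is at most $1$. For $Q'\in\QQ^j\setminus\{Q\}$ let $\kappa_{Q'}$ be the $\mu$-mean of $K(\ox-\cdot)$ on $Q'$, and let $\kappa_Q:=0$. Then
\[
\langle\nu,\varphi\rangle-T_{0,j}\rho_j(\ox)=\sum_{Q'\in\QQ^j}\langle\nu,\zeta_{Q'}(\varphi-\kappa_{Q'})\rangle .
\]
Since $A_Q\ow-A_{Q'}\ov$ depends only on $\ow-\ov$, derivatives in $\ov$ can be moved onto $\eta$. Hence
\[
\|\varphi\circ A_{Q'}-\kappa_{Q'}\|_{C^2(U)}\lesssim\sup_{\ov\in U}\int_{Q^0}|K(A_Q\ow-A_{Q'}\ov)-\kappa_{Q'}|\dd\ow .
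\]
For $Q'=Q$ the right side is at most $C\ell_j^{-n-1}$. For each of the at most $N^{j-r}$ cubes $Q'\subset Q_r(\ox)\setminus Q_{r+1}(\ox)$ it is at most $C\ell_j\ell_r^{-n-2}$, by \eqref{CZ}. Now \eqref{growthD} and \eqref{geom} yield
\[
|T_{0,j}\rho_j(\ox)|\lesssim1+\sum_{r<j}N^{j-r}\Big(\frac{\ell_j}{\ell_r}\Big)^{n+2}\lesssim1 .
\]
To finish, write
\[
T_{a,b}\rho_b=T_{0,b}\rho_b-T_{0,a}\rho_a-\sum_{0\leq r<a}\ \sum_{a\leq j<b}T_r(I-S_j)\rho_{j+1}.
\]
Since $|\rho_{j+1}|\lesssim\theta_{j+1}^{-1}\leq N\theta_j^{-1}$, Lemma \ref{lemT} and \eqref{geom} bound each term of the double sum by $C(3/4)^{j-r}$. Thus $|T_{a,b}\rho_b|\lesssim1$.
\end{proof}

A compact set is removable for Lipschitz $s$-caloric functions exactly when its capacity $\Gamma_{\Theta^s}$ vanishes \cite{MPrT,H1}. By Theorem \ref{thmDist}, $E$ is removable if and only if $\sum_j\theta_j^2=\infty$.

\end{document}
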